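\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{natbib}

\newcommand{\e}{\mathrm{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof that an M-estimator recovers the leading principal component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Virta, Radoji\v{c}i\'c and Voutilainen showed that, in a spiked elliptical model, the minimizers of $v \mapsto \e(\|X-v\|\|X+v\|-\|X\|^2)$ recover the first principal direction exactly when the spatial sign covariance matrix has an eigenvalue above $1/2$. We deduce their theorem from one application of the Cauchy--Schwarz inequality and the intermediate value theorem. The proof does not need their assumptions of equal tail eigenvalues, a decreasing density and a finite mean. The same inequality shows that, in dimension at least two, the minimizer is unique up to sign for every absolutely continuous distribution.
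\end{abstract}

\section{Introduction}\label{sec:introduction}

Consider a random vector $X$ in $\mathbb{R}^p$ with distribution $P$, and the non-convex objective function
\begin{align*}
    f_P(v) = \e \left( \| X - v \| \| X + v \| - \| X \|^2 \right), \qquad v \in \mathbb{R}^p,
\end{align*}
introduced by \citet{virta2025}. Their main population-level result (their Theorem~4) describes its minimizers in terms of the largest eigenvalue $\phi_1(S_P)$ of the \textit{spatial sign covariance matrix} $S_P := \e(XX'/\|X\|^2)$. Within a certain elliptical family, the minimizers are two opposite points on the first principal axis if $\phi_1(S_P) > 1/2$, and otherwise the origin is the only minimizer.

We give a short, self-contained proof of this result, built on two observations. (a) For any symmetric orthogonal matrix $H$, the product $\|x-v\|\|x+v\|$ is at least $x'Hx - v'Hv$, and a suitable $H = 2uu' - I_p$ makes this bound exact at a prescribed point $v = w$. Averaging gives a quadratic function of $v$ which lies below $f_P$ and touches it at $w$. (b) The matrix of this quadratic is $I_p - 2S$, where $S$ is positive semi-definite with unit trace. The quadratic is stationary at $w \neq 0$ only if $S$ has the eigenvalue $1/2$, and then the trace leaves no room for a larger eigenvalue. Thus $w$ minimizes the quadratic, and hence also $f_P$.

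The only earlier proof we know of is the original one, which handles the direction and the length of $v$ by different methods. For the direction, it compares values of the density on spheres, derives a conditional stochastic ordering from a measure-preserving map between spherical caps, and integrates by parts \citep[Lemmas 7--9 and Theorem 10]{virta2025}. For the length, it proves strict convexity along reparametrized rays (their Lemma~10) and differentiates under the expectation. One inequality, Lemma~\ref{lem:key} below, replaces all of these steps. What we retain is the last step: our scalar equation for the length is equivalent to their first-order condition, and we too find its root by looking at zero and at infinity.

The ingredients of the argument have familiar sources. The bound in (a) is trace duality for the nuclear norm, in view of the identity $\|xx'-vv'\|_* = \|x-v\|\|x+v\|$ noted by \citet{virta2025}. The choice of $H$ comes from the classical reflection property of an ellipse. Certifying that $w$ is optimal by a positive semi-definite matrix which annihilates $w$ is standard in low-rank semi-definite programming, see \citet{burer2003} and \citet{journee2010}. To our knowledge, the construction of such a certificate for $f_P$, and the observation that (b) makes it semi-definite, are new.

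Section~\ref{sec:population} presents the inequality, followed by the main theorem. Section~\ref{sec:beyond} records a by-product for distributions without symmetry, which the main theorem does not use. All proofs are in Appendix~\ref{sec:proofs}.

\section{Population-level minimizers}\label{sec:population}

We write $s(y) := y/\|y\|$ for the spatial sign of $y \neq 0$, $[-w,w]$ for the closed segment joining $-w$ and $w$, and $e_1$ for the first standard basis vector. The Cauchy--Schwarz and arithmetic-geometric mean inequalities give
\begin{align}\label{eq:finite}
    \|x\|^2 - \|v\|^2 \leq \|x-v\|\|x+v\| \leq \|x\|^2 + \|v\|^2,
\end{align}
so $f_P$ is finite for every $P$. Clearly $f_P(-v) = f_P(v)$ and $f_P(0) = 0$.

\subsection{An inequality under general $P$}\label{sec:general}

Throughout this subsection, $p \geq 2$ and $P$ is absolutely continuous. For $w \in \mathbb{R}^p$ and $x \notin [-w,w]$, the unit vectors $s(x+w)$ and $s(x-w)$ are not opposite, so they have a bisector
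\begin{align*}
    u(x,w) := s\{ s(x+w) + s(x-w) \}.
\end{align*}
Geometrically, this is the unit normal at $x$ of the ellipsoid through $x$ with foci $\pm w$. Since segments have probability zero, we may define
\begin{align*}
    S_P(w) := \e\{ u(X,w) u(X,w)' \}, \qquad A(w) := I_p - 2 S_P(w).
\end{align*}
The matrix $S_P(w)$ is positive semi-definite with trace one, and $S_P(0) = S_P$. It is continuous in $w$ by bounded convergence.

\begin{lemma}\label{lem:key}
    For all $v, w \in \mathbb{R}^p$ with $v \neq \pm w$,
    \begin{align*}
        f_P(v) - f_P(w) > v'A(w)v - w'A(w)w.
    \end{align*}
\end{lemma}

Together with the trace constraint, the lemma gives a test for global optimality.

\begin{corollary}\label{cor:test}
    (a) If $\phi_1(S_P) \leq 1/2$, then $0$ is the only minimizer of $f_P$.
    (b) If $w \neq 0$ satisfies $S_P(w)w = w/2$, then the set of minimizers of $f_P$ is $\{w, -w\}$.
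\end{corollary}

\subsection{The minimizers under ellipticity}\label{sec:elliptical}

Let $O = (o_1, \ldots, o_p)$ be an orthogonal matrix and let $\Lambda = \mathrm{diag}(\lambda_1, \ldots, \lambda_p)$ with $\lambda_1 \geq \cdots \geq \lambda_p > 0$. A random vector $Z$ is called spherical if its distribution is invariant under all orthogonal transformations.

\begin{theorem}\label{theo:main}
    Let $p \geq 1$ and $X = O \Lambda Z \sim P$, where $Z$ is spherical and $R := \|Z\|$ has a positive density $f_R$ on $(0,\infty)$.
    \begin{itemize}
        \item[(i)] When $\phi_1(S_P) > 1/2$, the set of minimizers of $f_P$ is $\{\psi o_1, -\psi o_1\}$ for some $\psi > 0$.
        \item[(ii)] When $\phi_1(S_P) \leq 1/2$, the only minimizer of $f_P$ is $0$.
    \end{itemize}
\end{theorem}

Theorem~4 of \citet{virta2025} is the special case in which, additionally, $\lambda_1 > \lambda_2 = \cdots = \lambda_p$, the map $r \mapsto f_R(r)/r^{p-1}$ is strictly decreasing, and $\e(R) < \infty$.

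The proof, given in Appendix~\ref{sec:proofs_2}, moves $w$ outwards along the first principal axis. By symmetry, $o_1$ remains an eigenvector of $S_P(w)$. In case (i) its eigenvalue starts above $1/2$ and tends to zero, and Corollary~\ref{cor:test} applies at the point where it equals $1/2$.

\section{Behavior beyond ellipticity}\label{sec:beyond}

For $p \geq 2$, the proof of Theorem~\ref{theo:main} uses only that $Z$ has a density and that its distribution is invariant under permutations and sign changes of the coordinates. The theorem therefore also holds when $Z$ has independent coordinates with a common symmetric density. This covers the normal and uniform models in the first simulation study of \citet{virta2025}, with equal or unequal tail variances, but not their discrete Bernoulli model.

Without symmetry there is no distinguished axis on which to look for the minimizers. However, the threshold $1/2$ and the uniqueness up to sign both persist.

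\begin{theorem}\label{theo:general}
    Let $p \geq 2$ and let $P$ be absolutely continuous. Then $f_P$ is differentiable, with $\nabla f_P(w) = 2A(w)w$. If $\phi_1(S_P) > 1/2$, then $f_P$ has exactly two minimizers $\pm w_0 \neq 0$, and these are its only non-zero stationary points. Otherwise its only minimizer is $0$.
\end{theorem}

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:population}}\label{sec:proofs_2}

\begin{proof}[Proof of Lemma \ref{lem:key}]
    Fix $x \notin [-w,w]$ and put $a := s(x+w)$, $b := s(x-w)$ and
    \begin{align*}
        H_x := 2u(x,w)u(x,w)' - I_p = 2\frac{(a+b)(a+b)'}{\|a+b\|^2} - I_p.
    \end{align*}
    This matrix is symmetric and orthogonal, and $H_x a = b$ because $\|a+b\|^2 = 2(a+b)'a$. The Cauchy--Schwarz inequality and the relation $H_x a = b$ give, respectively,
    \begin{align}
        \|x-v\|\|x+v\| &\geq (x-v)'H_x(x+v) = x'H_x x - v'H_x v, \label{eq:cs}\\
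        \|x-w\|\|x+w\| &= (x-w)'H_x(x+w) = x'H_x x - w'H_x w. \nonumber
    \end{align}
    Subtract the second line from the first, so that both sides become bounded in $x$, and take expectations. As $\e(H_X) = -A(w)$, the lemma follows once we know that \eqref{eq:cs} is strict for almost every $x$.

    If equality holds in \eqref{eq:cs} and $x \neq \pm v$, then $H_x s(x+v) = s(x-v)$. Since $H_x$ preserves inner products, we get
    \begin{align*}
        s(x+v)'s(x+w) = s(x-v)'s(x-w).
    \end{align*}
    Squaring and clearing denominators yields $Q(x) = Q(-x)$, where
    \begin{align*}
        Q(x) := \{(x-v)'(x-w)\}^2 \|x+v\|^2 \|x+w\|^2.
    \end{align*}
    As $p \geq 2$, the non-isolated zeros of $Q$ form the sphere with radius $\|v-w\|/2 > 0$ and center $(v+w)/2 \neq 0$. This sphere is not symmetric about the origin, so $Q(x) - Q(-x)$ is a non-zero polynomial. It therefore vanishes only on a set of Lebesgue measure zero.
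\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
    In (a), take $w = 0$. In (b), one eigenvalue of $S_P(w)$ is $1/2$, and the others are non-negative with sum $1/2$. In both cases $A(w)$ is thus positive semi-definite and $A(w)w = 0$. Lemma~\ref{lem:key} now gives $f_P(v) > f_P(w) = f_P(-w)$ for all $v \neq \pm w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
    If $p = 1$, then $S_P = 1$, and $f_P(v) = \e(|X^2 - v^2| - X^2)$ is minimal exactly when $v^2$ is a median of $X^2$. This median is unique and positive because $f_R$ is a positive density on $(0,\infty)$, which proves the claim.

    Let then $p \geq 2$. A spherical vector whose norm has a density is absolutely continuous, so Corollary~\ref{cor:test} applies, and its part (a) gives (ii).

    For (i), choose coordinates so that $O = I_p$. Let $t \geq 0$ and let $J$ be a diagonal matrix with diagonal entries $\pm 1$. Then $JX$ has the same distribution as $X$, and $u(Jx, te_1) = Ju(x, te_1)$ because $J$ preserves the pair $\{te_1, -te_1\}$. Hence $S_P(te_1) = J S_P(te_1) J$ for all such $J$, which means that
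    \begin{align*}
        S_P(te_1) = \mathrm{diag}\{d_1(t), \ldots, d_p(t)\}
    \end{align*}
    for some continuous functions $d_j$. (For $t = 0$ this is well known, see, e.g., \citealp{durre2016}.) For $j \geq 2$, the inequality $\lambda_j \leq \lambda_1$ and the exchangeability of $Z_1$ and $Z_j$ give
    \begin{align*}
        d_j(0) = \e\left( \frac{\lambda_j^2 Z_j^2}{\|\Lambda Z\|^2} \right) \leq \e\left( \frac{Z_j^2}{Z_1^2 + Z_j^2} \right) = \frac{1}{2}.
    \end{align*}
    The assumption $\phi_1(S_P) > 1/2$ therefore forces $d_1(0) > 1/2$.

    The sum of two unit vectors is orthogonal to their difference. So, for $x$ off the first axis, the unit vector $u(x,te_1)$ is orthogonal to $s(x+te_1) - s(x-te_1)$, which tends to $2e_1$ as $t \to \infty$. Thus $e_1'u(x,te_1) \to 0$, and $d_1(t) \to 0$ by bounded convergence.

    By the intermediate value theorem, $d_1(\psi) = 1/2$ for some $\psi > 0$. The vector $w = \psi e_1$ then satisfies $S_P(w)w = w/2$, and Corollary~\ref{cor:test}(b) gives (i).
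\end{proof}

\subsection{Proofs for Section \ref{sec:beyond}}\label{sec:proofs_3}

\begin{proof}[Proof of Theorem \ref{theo:general}]
    Using Lemma~\ref{lem:key} twice, the second time with $v$ and $w$ interchanged, we obtain
    \begin{align}\label{eq:sandwich}
        (v-w)'A(w)(v+w) \leq f_P(v) - f_P(w) \leq (v-w)'A(v)(v+w)
    \end{align}
    for all $v, w$; for $v = \pm w$ all three terms vanish. Since $A$ is continuous, both bounds equal $2(v-w)'A(w)w + o(\|v-w\|)$ as $v \to w$. This proves differentiability and the formula for the gradient.

    The case $\phi_1(S_P) \leq 1/2$ is Corollary~\ref{cor:test}(a), so let $\phi_1(S_P) > 1/2$. By \eqref{eq:finite} and bounded convergence, $f_P(v)/\|v\|^2 \to 1$ as $\|v\| \to \infty$. Hence the continuous function $f_P$ has a minimizer $w_0$. Taking $w = 0$ in \eqref{eq:sandwich} gives $f_P(v) \leq v'A(v)v$, and by the continuity of $A$ this is negative when $v$ is a sufficiently short leading eigenvector of $S_P$. Thus $w_0$ is a non-zero stationary point. Finally, every non-zero stationary point $w$ satisfies $S_P(w)w = w/2$, so the set of minimizers is $\{w,-w\}$ by Corollary~\ref{cor:test}(b). In particular, $w = \pm w_0$.
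\end{proof}

\end{document}
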